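# On the Transverse Modulation of Breathers in the Sine-Gordon Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar breathers of the sine-Gordon equation in two or more space dimensions. Ablowitz and Kodama predicted by formal asymptotics that these waves are unstable to long transverse modulations, and later computations found further bands of instability at low breather frequencies. We prove the Ablowitz–Kodama prediction, with its growth rate, at every frequency. In the low-frequency limit we obtain an explicit formula for a real unstable Floquet multiplier in arbitrarily many successive bands. We also show that a planar solution which resolves into solitons of distinct velocities has an exponentially growing transverse perturbation if and only if one of the solitons is a breather. In that case it is nonlinearly unstable, even to compactly supported perturbations.

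## 1. Introduction

The sine-Gordon equation
$$u_{tt}-u_{xx}+\sin u=0\tag{1.1}$$
is a standard model for Josephson junctions, dislocations and domain walls. Besides the kink $4\arctan e^x$, it has the localized, time-periodic *breathers*
$$B(t,x)=4\arctan\frac{\beta\sin\omega t}{\omega\cosh\beta x},\qquad 0<\omega<1,\quad\beta=\sqrt{1-\omega^2}.\tag{1.2}$$
On the line they are stable. Muñoz and Palacios [10] proved orbital stability in the energy space, and Chen, Liu and Lu [3] proved asymptotic stability in weighted spaces.

Every solution of (1.1) is also a *planar* solution of the non-integrable equation
$$u_{tt}-u_{xx}-\Delta_yu+\sin u=0,\qquad(x,y)\in\mathbb R\times\mathbb R^{d-1},\quad d\ge2.\tag{1.3}$$
Perturbations of the planar breather with transverse wave number $\ell\ge0$ obey, to first order,
$$v_{tt}-v_{xx}+(\cos B+\ell^2)v=0.\tag{1.4}$$
Set $T=\pi/\omega$, so that $B(t+T)=-B(t)$. Let $S_\ell(t,s)$ be the propagator of (1.4) on $H^1\times L^2$. We define the monodromy operator and the growth rate by
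$$M_\ell=-S_\ell(T,0),\qquad\Lambda(\omega,\ell)=T^{-1}\log r(M_\ell),$$
where $r$ is the spectral radius.

This problem has been approached in two ways. The first is formal long-wave asymptotics, by which Ablowitz and Kodama [8] (see also [7, eq. (10)]) predicted growth at the rate $\sigma\ell$, where
$$\sigma^2=\frac{\beta\arcsin\beta}{\omega}.\tag{1.5}$$
The second is numerical Floquet theory. Braden, Bond and Mersini-Houghton [2] and Kevrekidis et al. [7] computed the unstable wave numbers, and [7] confirms (1.5) numerically. Both works find a primary band of instability and secondary bands, whose number increases as $\omega$ decreases.

To our knowledge the instability has not been proved at any frequency. The rigorous theory of transverse instability of Rousset and Tzvetkov [11, 12] concerns waves that are steady in some frame. Here the linearization is not autonomous, and the multiplier $1$ from which the instability emerges is embedded in the essential spectrum of $M_0$, which fills the unit circle.

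Our first result establishes the prediction of Ablowitz and Kodama.

**Theorem 1.1.** *Fix $\omega\in(0,1)$. For all sufficiently small $\ell>0$, the operator $M_\ell$ has an algebraically simple real eigenvalue $e^{\lambda(\ell)T}$ with*
$$\lambda(\ell)=\sigma\ell+O(\ell^2).$$
*The rest of its spectrum lies in a disk $|\mu|\le1+C\ell^{3/2}$. In particular, $\Lambda(\omega,\ell)=\lambda(\ell)>0$.*

The second result describes the secondary bands. Define
$$\Gamma(s)=\frac{\pi^2s\sin\pi s}{2(1-s^2)},\qquad\Gamma(1)=\frac{\pi^3}{4}.$$

**Theorem 1.2.** *Let $K\subset(0,\infty)\setminus\{2,3,4,\dots\}$ be compact. For $\omega$ sufficiently small and $s\in K$, the operator $M_{s\omega}$ has a real eigenvalue $\mu$ with an even eigenfunction, and*
$$\mu=\omega^{-1}\big(\Gamma(s)+o(1)\big)\qquad\text{as }\omega\to0,\text{ uniformly for }s\in K.$$

Thus $\mu$ is large and alternates in sign on the windows $\ell/\omega\in(0,2),(2,3),(3,4),\dots$. For comparison, at $\omega=0.4$ the three bands computed in [7] peak at $\ell/\omega\approx1.08,\ 2.35,\ 3.25$.

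The third result concerns general planar solutions and the nonlinear equation. By a *soliton* we mean a kink, antikink or breather, translated and Lorentz boosted. A finite-energy solution $U$ of (1.1) *resolves into the solitons* $Q_1,\dots,Q_N$ if their velocities $c_1,\dots,c_N$ are distinct and
$$\Big\|\cos U(t)-1-\sum_{j=1}^N(\cos Q_j(t)-1)\Big\|_{L^\infty}\to0\qquad\text{as }t\to\infty.\tag{1.6}$$
Let $S^U_\ell$ be the propagator of (1.4) with $B$ replaced by $U$.

**Theorem 1.3.** *Suppose that $U$ resolves into $Q_1,\dots,Q_N$.*

*(a) For every $\ell\ge0$,*
$$\Lambda_U(\ell):=\lim_{t\to\infty}\frac1t\log\|S^U_\ell(t,0)\|=\max\Big(\{0\}\cup\big\{\sqrt{1-c_j^2}\,\Lambda(\omega_j,\ell)\big\}_j\Big),$$
*where $j$ runs over the breathers and $\omega_j$ is the rest frequency of $Q_j$. Hence $\Lambda_U\not\equiv0$ if and only if some $Q_j$ is a breather.*

*(b) Suppose $\Lambda_U(2\pi/L)>0$, which holds for all large $L$ if some $Q_j$ is a breather. There are $\varepsilon_0,C>0$ and smooth compactly supported data $\Phi_0$ on $\mathbb R\times(\mathbb R/L\mathbb Z)$ with the following property. For every small $\delta>0$, the solution of (1.3) on this cylinder with data $(U,U_t)(0)+\delta\Phi_0$ satisfies $\|\partial_yu(t)\|_{L^2}\ge\varepsilon_0$ at some time $0\le t\le C|\log\delta|$.*

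*(c) Suppose some $Q_j$ is a breather, and let $d\ge2$. There are $\varepsilon_0>0$ and a sequence of $C_c^\infty(\mathbb R^d)$ perturbations of the data of $U$, tending to zero in every Sobolev space, whose solutions all satisfy $\sup_{t\ge0}\|\nabla_yu(t)\|_{L^2}\ge\varepsilon_0$.*

**Remark 1.4.** Condition (1.6) is trivial for $U=B$, and it holds for multi-solitons with distinct velocities. Resolution into solitons with distinct velocities is also the long-time behavior obtained in [3] for generic data in weighted Sobolev spaces. Our proofs use only (1.6).

**Remark 1.5.** Our main tool is a second-order differential operator that maps free Klein–Gordon waves to solutions of (1.4) with $\ell=0$. It is a breather analogue of the factorization at the kink used by Lührmann and Schlag [9]. Explicit continuum modes about the breather go back to Dashen, Hasslacher and Neveu [4]. What we need is their completeness in the energy space, with bounds that are uniform as $\omega\to0$. To identify the Whitham matrix in the spectral problem, we rescale a Jordan block by the wave number, as is done for periodic wave trains in [1, 6]. The passage from linear to nonlinear instability is a bootstrap of the type used by Guo and Strauss [5].

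The paper is arranged as follows. Section 2 collects facts about the breather, and Section 3 derives the modulation equations. Section 4 analyzes the linearized flow and proves Theorem 1.1. Sections 5 and 6 prove Theorems 1.2 and 1.3, and Section 7 lists some remaining questions. Two auxiliary lemmas are proved in the Appendix.

**Notation.** We write $X^k=H^{k+1}(\mathbb R)\times H^k(\mathbb R)$ and $X=X^0$. The bilinear $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and the $L^2$ norm is $\|\cdot\|_2$. A solution $v$ is identified with its Cauchy data $V(t)=(v,v_t)$. The symplectic form
$$\Omega(V,V')=\langle v_1,v_2'\rangle-\langle v_2,v_1'\rangle$$
puts $X^k$ and $X^{-k-1}$ in duality. The free Klein–Gordon group $e^{tJ}$, with $J(\psi,\phi)=(\phi,\psi_{xx}-\psi)$, is unitary on each $X^k$ and preserves $\Omega$.

## 2. Basic Properties of the Breather

### 2.1 Conserved Quantities & Averages

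Equation (1.1) conserves the energy and momentum
$$E[u]=\int\Big(\tfrac12u_t^2+\tfrac12u_x^2+1-\cos u\Big)dx,\qquad P[u]=\int u_tu_x\,dx.$$
Evaluating at $t=0$ gives $E:=E[B]=16\beta$. Put
$$\kappa_1=\frac1{\omega E'(\omega)}=-\frac{\beta}{16\omega^2},\qquad\kappa_2=\frac1E,\qquad m_1=\frac1T\int_0^T\|B_t\|_2^2\,dt,\qquad m_2=\frac1T\int_0^T\|B_x\|_2^2\,dt.$$
Write $f=\omega\cosh\beta x$ and $g=\beta\sin\omega t$, so that $B_t=4fg_t/(f^2+g^2)$. Integrating first in $t$ and then substituting $w=\tanh\beta x$, we find
$$Tm_1=\int_{\mathbb R}\frac{8\pi\beta^2\omega\,dx}{f\sqrt{f^2+\beta^2}}=\int_{-1}^1\frac{8\pi\beta\,dw}{\sqrt{1-\beta^2w^2}}=16\pi\arcsin\beta.\tag{2.1}$$
Consequently $\kappa_1m_1=-\sigma^2$, while $\kappa_2m_2>0$.

### 2.2 Neutral Modes of the Linearization

Translations, the frequency and Lorentz boosts generate four solutions of (1.4) with $\ell=0$:
$$Z_1=B_t,\qquad Z_2=\frac{\partial_\omega B}{E'(\omega)},\qquad Z_3=B_x,\qquad Z_4=\frac{xB_t+tB_x}{E}.$$
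The first two are even in $x$ and the last two are odd. For fixed $\omega$, they and their derivatives are $O((1+|t|+|x|)e^{-\beta|x|})$.

**Lemma 2.1.** *We have $\Omega(Z_1,Z_2)=\Omega(Z_3,Z_4)=1$, and the pairings between $\{Z_1,Z_2\}$ and $\{Z_3,Z_4\}$ vanish. Moreover, for $j=1,2$,*
$$-Z_{2j-1}(t+T)=Z_{2j-1}(t),\qquad-Z_{2j}(t+T)=Z_{2j}(t)+T\kappa_jZ_{2j-1}(t).\tag{2.2}$$

*Proof.* Integration by parts and (1.1) show that $\Omega(Z_1,\cdot)$ and $\Omega(Z_3,\cdot)$ are the differentials of the energy and momentum at $B$. The first fact gives $\Omega(Z_1,Z_2)=1$. The second gives
$$E\,\Omega(Z_3,Z_4)=\int\big(B_t^2+B_x^2+xB_tB_{tx}+xB_x(B_{xx}-\sin B)\big)dx=E.$$
The mixed pairings vanish by parity. Finally, (2.2) follows by differentiating $B(t+\pi/\omega)=-B(t)$ in $t$, $x$ and $\omega$. ∎

## 3. The Whitham Modulation Equations

The calculation in this section is formal. Only the matrix (3.2) and its eigenvalues are used later.

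Let $d=2$. Following Whitham [13], consider a breather whose time shift $\vartheta$, space shift $\xi$, excess energy $e$ and momentum $p$ are small and vary slowly in $(t,y)$. The dependence of frequency on energy and of velocity on momentum gives $\vartheta_t=\kappa_1e$ and $\xi_t=\kappa_2p$.

Equation (1.3) also gives the balance laws $\partial_tE[u]=\langle u_t,u_{yy}\rangle$ and $\partial_tP[u]=\langle u_x,u_{yy}\rangle$. Inserting $u_{yy}\approx\vartheta_{yy}B_t+\xi_{yy}B_x$ and averaging over a period yields $e_t=m_1\vartheta_{yy}$ and $p_t=m_2\xi_{yy}$. The linearized Whitham system is therefore
$$\partial_t(\vartheta_y,e,\xi_y,p)^\top=\mathcal W\,\partial_y(\vartheta_y,e,\xi_y,p)^\top,\tag{3.1}$$
where
$$\mathcal W=\begin{pmatrix}0&\kappa_1\\m_1&0\end{pmatrix}\oplus\begin{pmatrix}0&\kappa_2\\m_2&0\end{pmatrix}.\tag{3.2}$$
The eigenvalues of $\mathcal W$ are $\pm i\sigma$ and $\pm\sqrt{\kappa_2m_2}$, and they are distinct. The bending part of (3.1) is hyperbolic. The phase–energy part is elliptic at every frequency, because the energy of a breather decreases with $\omega$.

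## 4. Rigorous Modulational Stability Theory

### 4.1 Analysis of the Unmodulated Problem

With $f$ and $g$ as in Section 2.1, let
$$\tau=f^2+g^2,\qquad h=\log\tau,\qquad q=\beta^2-2g^2/\tau.$$

**Lemma 4.1.** *If $\psi_{tt}-\psi_{xx}+\psi=0$, then*
$$v=\psi_{xx}-h_x\psi_x-h_t\psi_t+q\psi$$
*solves (1.4) with $\ell=0$.*

This is verified in Appendix A.1. On Cauchy data $\Psi=(\psi,\phi)$, the map $\psi\mapsto v$ takes the form
$$\mathcal D(t)\Psi=\begin{pmatrix}\psi_{xx}-h_x\psi_x+q\psi-h_t\phi\\ \phi_{xx}-h_x\phi_x+(q-h_{tt})\phi-h_{xt}\psi_x+q_t\psi-h_t(\psi_{xx}-\psi)\end{pmatrix}.$$
This operator is $T$-periodic, preserves parity in $x$, and satisfies
$$S_0(t,s)\mathcal D(s)=\mathcal D(t)e^{(t-s)J}.\tag{4.1}$$
Every derivative of $f$ or $g$ is bounded by $\sqrt\tau$. Hence the coefficients of $\mathcal D$ and all their derivatives are bounded uniformly in $(t,x,\omega)$. It follows that $\mathcal D(t):X^{k+2}\to X^k$ is bounded uniformly in $t$ and $\omega$.

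**Proposition 4.2.** *For each $t$, the map*
$$(a,\Psi)\mapsto V=\sum_{j=1}^4a_jZ_j(t)+\mathcal D(t)\Psi$$
*is an isomorphism from $\mathbb C^4\times X^2$ onto $X$. The operator $\mathcal E(t):V\mapsto\Psi$ is bounded uniformly in $t$, and also uniformly in $\omega\in(0,\frac12]$. The coordinates of a solution $v$ of (1.4) satisfy, for $j=1,2$,*
$$\dot a_{2j-1}=\ell^2\langle Z_{2j},v\rangle,\qquad\dot a_{2j}=-\ell^2\langle Z_{2j-1},v\rangle,\qquad\dot\Psi=J\Psi-\ell^2\mathcal E(t)(0,v),\tag{4.2}$$
*the last equation holding in the sense of Duhamel's formula.*

*Proof.* Let $\mathcal A=(\beta^2-\partial_x^2)^2$. We first show that
$$\Omega(\mathcal D(t)\Psi,\mathcal D(t)\Psi')=\Omega(\mathcal A\Psi,\Psi'),\qquad\Omega(Z_j(t),\mathcal D(t)\Psi')=0\tag{4.3}$$
for $\Psi\in X^2$ and $\Psi'\in X^1$. By density, we may assume that the Fourier transforms of $\Psi$ and $\Psi'$ lie in $C_c^\infty(\mathbb R\setminus\{0\})$. If $\Psi$ and $\Psi'$ evolve by the free flow, every term in (4.3) is constant in time, by (4.1). So it suffices to compare the limits as $t\to\infty$.

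Split each free solution as $\psi^++\psi^-$ according to the sign of the group velocity. By non-stationary phase, there is $\epsilon>0$ such that $\psi^\pm$ and its derivatives decay faster than any power of $t$ in $L^2(\pm x\le\epsilon t)$. Together with the localization of $Z_j$, this gives the second identity.

On $\pm x\ge\epsilon t$, the operator $\mathcal D(t)$ differs from $(\partial_x\mp\beta)^2$, acting on each component, by terms with exponentially small coefficients. Pairings of a right-moving with a left-moving wave tend to zero. The first identity now follows from
$$(-\partial_x\mp\beta)^2(\partial_x\mp\beta)^2=\mathcal A.$$

For $V\in X$, the functional $\Psi'\mapsto\Omega(V,\mathcal D(t)\Psi')$ is bounded on $X^1$. Since $\mathcal A:X^2\to X^{-2}$ is invertible, the relation
$$\Omega(\mathcal A\,\mathcal E(t)V,\Psi')=\Omega(V,\mathcal D(t)\Psi')\qquad\text{for all }\Psi'\in X^1$$
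defines a bounded operator $\mathcal E(t):X\to X^2$. Its norm is controlled by those of $\mathcal D(t)$ and $\mathcal A^{-1}$, which gives the stated uniformity. By (4.3), $\mathcal E\mathcal D=I$ and $\mathcal EZ_j=0$. Thus $\mathcal D(t)$ is injective and $X=\ker\mathcal E(t)\oplus\operatorname{ran}\mathcal D(t)$.

It remains to count dimensions. Let $\mathfrak d=\partial_x-\beta\tanh\beta x$. As an operator $H^{k+1}\to H^k$ it has index $-1$: indeed $\mathfrak d^*\mathfrak d=\beta^2-\partial_x^2$, and $\ker\mathfrak d^*$ is spanned by $\operatorname{sech}\beta x$. At $t=0$ we have
$$h_x=2\beta\tanh\beta x,\qquad h_{tt}=2\beta^2\operatorname{sech}^2\beta x,\qquad q=\beta^2,\qquad h_t=h_{xt}=q_t=0.$$
Therefore
$$\mathcal D(0)=\operatorname{diag}\big(\mathfrak d^2+2\beta^2\operatorname{sech}^2\beta x,\ \mathfrak d^2\big),$$
which has index $-4$. By (4.1), so does every $\mathcal D(t)$. Hence $\ker\mathcal E(t)$ has dimension four, and by Lemma 2.1 the $Z_j(t)$ form a basis of it.

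Finally, $a_{2j}=\Omega(Z_{2j-1},V)$ and $a_{2j-1}=-\Omega(Z_{2j},V)$. For $\ell=0$, the vector $a$ is constant and $\Psi$ evolves freely. Treating $-\ell^2(0,v)$ as a source term gives (4.2). ∎

### 4.2 Spectral Perturbation Analysis

Suppose $V(t+T)$ has coordinates $(a,\Psi)$ at time $t+T$. By (2.2), the coordinates of $-V(t+T)$ in the frame at time $t$ are
$$(a_1+T\kappa_1a_2,\ a_2,\ a_3+T\kappa_2a_4,\ a_4,\ -\Psi).\tag{4.4}$$
So $M_0$ is the direct sum of two Jordan blocks with eigenvalue $1$ and the unitary operator $-e^{TJ}$. In particular, $\Lambda(\omega,0)=0$.

*Proof of Theorem 1.1.* We use the coordinates of Proposition 4.2 at $t=0$. Duhamel's formula gives $M_\ell=M_0+O(\ell^2)$ in operator norm. The entries coupling $(a_1,a_2)$ with $(a_3,a_4)$ vanish by parity.

The solution with data $Z_{2j-1}(0)$ equals $Z_{2j-1}+O(\ell^2)$ on $[0,T]$. By (4.2), the $(2j,2j-1)$ entry of $M_\ell$ is therefore $-\ell^2Tm_j+O(\ell^4)$.

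Now rescale the coordinates by
$$a_{2j-1}=\hat a_{2j-1},\qquad a_{2j}=i\ell\,\hat a_{2j},\qquad\Psi=\ell^{1/2}\hat\Psi.$$
Then $M_\ell$ becomes
$$\begin{pmatrix}I+i\ell T\mathcal W+O(\ell^2)&O(\ell^{3/2})\\O(\ell^{3/2})&-e^{TJ}+O(\ell^2)\end{pmatrix},\tag{4.5}$$
where $\mathcal W$ is the Whitham matrix (3.2).

Since $\mathcal W$ is diagonalizable, $N_\ell=(I+i\ell T\mathcal W)\oplus(-e^{TJ})$ is normal for an equivalent inner product independent of $\ell$. Its spectrum consists of the points $1\pm\sigma T\ell$ and $1\pm iT\ell\sqrt{\kappa_2m_2}$ together with a subset of the unit circle. By a Neumann series, the spectrum of (4.5) lies within $C\ell^{3/2}$ of this set.

On the circle $|\mu-1-\sigma T\ell|=\sigma T\ell/2$, the resolvent of $N_\ell$ is $O(\ell^{-1})$. The Riesz projections of $N_\ell$ and (4.5) for this circle thus differ by $O(\ell^{1/2})$, and both have rank one. So the circle encloses exactly one eigenvalue $\mu$ of $M_\ell$, and it is simple. It is real because $M_\ell$ is a real operator. All other spectrum satisfies the stated bound.

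For the corresponding eigenvector, the second row of (4.5) gives $\|\hat\Psi\|\le C\ell^{1/2}|\hat a|$. The first row then gives $(I+i\ell T\mathcal W-\mu)\hat a=O(\ell^2)|\hat a|$. Hence $\mu=1+\sigma T\ell+O(\ell^2)$. ∎

## 5. Proof of Theorem 1.2

For small $\omega$, the breather is a kink–antikink pair that collides once in each interval of length $T$. We follow a perturbation through one collision.

We work with even functions on $-T/2\le t\le T/2$. The monodromy operator for this interval is similar to the even part of $M_\ell$. Put
$$\ell=s\omega,\qquad\theta=\omega t\in[-\tfrac\pi2,\tfrac\pi2],\qquad\varrho=|\theta|+\omega.$$
Primes denote $\theta$-derivatives, and constants are uniform in $\omega\le\frac12$ and $s\in K$.

**Step 1: the neutral modes.** Let $z=(\beta/\omega)\sin\theta$ and $p=4\cosh\beta x/(\cosh^2\beta x+z^2)$. Differentiating (1.2) gives
$$Y_1:=\frac{Z_1}{4\omega}=\frac{\beta\cos\theta}{4\omega}\,p,\qquad Y_2:=4\omega^2Z_2=\frac{\sin\theta-\beta^2\theta\cos\theta}{4\omega}\,p+\frac{\omega^2}{4\beta}\,xB_x.$$
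The substitution $w=\sinh\beta x$ shows that $\|p\|_2\le C/(1+|z|)$, and that $\beta z^2\|p\|_2^2\to16$ as $|z|\to\infty$. Also $\|xB_x\|_2\le C|z|$, and $1+|z|$ is comparable to $\varrho/\omega$. It follows that
$$\|Y_1\|_2\le C/\varrho,\qquad\|Y_2\|_2\le C\varrho^2.\tag{5.1}$$
It also follows that, as $\omega\to0$ and locally uniformly in $\theta\ne0$,
$$\langle Y_i,Y_j\rangle\to\chi_i\chi_j,\qquad\text{where }\chi_1=\cot\theta,\quad\chi_2=1-\theta\cot\theta.$$
Finally, (2.1) gives
$$\int_{-\pi/2}^{\pi/2}\omega\|Y_1\|_2^2\,d\theta=\pi\arcsin\beta\to\frac{\pi^2}{2}.\tag{5.2}$$

Write $v=A_1Y_1+A_2Y_2+r$, where $r$ is the first component of $\mathcal D\Psi$. Proposition 4.2 gives $\|r\|_2\le C\|\Psi\|$ and
$$A_1'=s^2\langle Y_2,v\rangle,\qquad A_2'=-s^2\langle Y_1,v\rangle,\qquad\|\Psi\|'\le C\omega\|v\|_2.\tag{5.3}$$
We measure Cauchy data in the norm $|A_1|+|A_2|+\omega^{-1/2}\|\Psi\|$, and take data of norm at most one at $\theta=-\pi/2$.

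**Step 2: uniform bounds.** On $[-\pi/2,0]$, where $\varrho$ decreases, let $n=|A_1|+\varrho^2|A_2|+\|\Psi\|$. By (5.1) and (5.3), $\|v\|_2\le Cn/\varrho$ and $n'\le Cn$. Thus $n$ is bounded, and (5.3) yields
$$|A_1'|\le C\varrho,\qquad|A_2|\le C/\varrho,\qquad\|\Psi\|\le C\omega^{1/2}\qquad(\theta\le0).\tag{5.4}$$

On $[0,\pi/2]$, the function $b=1+\varrho^3/\omega$ increases. Let $n=|A_1|/b+\omega|A_2|+\|\Psi\|$. Now $\|v\|_2\le Cbn/\varrho$ and $n'\le C(1+\omega/\varrho^2)n$. Since $\int_0^{\pi/2}\omega\varrho^{-2}d\theta\le1$, the function $n$ is again bounded, and
$$|A_1'|\le C(\varrho+\varrho^4/\omega),\qquad\omega|A_2|\le C,\qquad\|\Psi\|\le C\qquad(\theta\ge0).\tag{5.5}$$

**Step 3: the limiting equation.** Dropping $r$ and replacing $\langle Y_i,Y_j\rangle$ by $\chi_i\chi_j$ in (5.3) gives
$$A_1'=s^2\chi_2w,\qquad A_2'=-s^2\chi_1w,\qquad w=A_1\chi_1+A_2\chi_2.$$
We have $\chi_j''=2\chi_j/\sin^2\theta$ and $\chi_1\chi_2'-\chi_1'\chi_2=1$. So this system is equivalent, with $w'=A_1\chi_1'+A_2\chi_2'$, to
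$$w''+\Big(s^2-\frac2{\sin^2\theta}\Big)w=0.\tag{5.6}$$
Nonzero solutions behave like multiples of $\theta^{-1}$ or $\theta^2$ near $\theta=0$. The solution asymptotic to $\theta^2/3$ is
$$w_s(\theta)=\frac{\cot\theta\sin s\theta-s\cos s\theta}{s(s^2-1)},$$
extended by continuity to $s=1$. For $\alpha\in\mathbb C^2$, let $w$ be the solution on $[-\pi/2,0)$ with $(A_1,A_2)(-\pi/2)=\alpha$, and define
$$\mathfrak f_s(\alpha)=\lim_{\theta\to0^-}\theta w(\theta).$$

**Step 4: the collision.** Take any sequence with $\omega\to0$, with $s$ convergent in $K$, and with $(A_1,A_2)(-\pi/2)\to\alpha$. We write $s$ also for the limit. By (5.4), $(A_1,A_2)$ converges locally uniformly on $[-\pi/2,0)$ to the solution of the limiting system, and $A_1(0)\to\mathfrak f_s(\alpha)$.

For small fixed $\delta>0$, (5.3) gives
$$\omega A_2(\delta)=o(1)-s^2\int_{-\pi/2}^\delta\omega\big(\|Y_1\|_2^2A_1+\langle Y_1,Y_2\rangle A_2+\langle Y_1,r\rangle\big)\,d\theta.$$
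By (5.1), (5.4) and (5.5), the second and third terms contribute $O(\delta^2)+o(1)$. The same estimates give $|A_1(\theta)-A_1(0)|\le C\varrho^2$ for $\theta\le0$, and $|A_1(\theta)-A_1(0)|\le C(\varrho^2+\varrho^5/\omega)$ for $\theta\ge0$. So replacing $A_1$ by $A_1(0)$ in the first term costs $O(\delta^4)+o(1)$.

The part of the integral (5.2) over $[\delta,\pi/2]$ tends to zero. Therefore
$$\omega A_2(\delta)=-\tfrac{\pi^2s^2}{2}\mathfrak f_s(\alpha)+O(\delta^2)+o(1),\qquad\omega A_1(\delta)=O(\delta^5)+o(1).\tag{5.7}$$
On compact subsets of $(0,\pi/2]$, the functions $\omega(A_1,A_2)$ are bounded and equicontinuous, and $\omega r\to0$. Every subsequential limit thus solves the limiting system. By (5.7), it is the solution corresponding to $w=-\frac{\pi^2s^2}{2}\mathfrak f_s(\alpha)w_s$.

**Step 5: the multiplier.** By (4.4), the monodromy operator sends the initial data to $(A_1-\pi\beta A_2,A_2,-\Psi)$, evaluated at $\theta=\pi/2$. Note that $\chi_1(\theta+\pi)=\chi_1(\theta)$ and $\chi_2(\theta+\pi)=\chi_2(\theta)-\pi\chi_1(\theta)$. In the limit, this change of frame therefore replaces $w$ by $w(\cdot+\pi)$.

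Let $\alpha_s$ be the coordinates of $w_s(\cdot+\pi)$ at $\theta=-\pi/2$, and put $\hat\Psi=\omega^{-1/2}\Psi$. By (5.5), $\omega\|\hat\Psi(\pi/2)\|\to0$. The sequence in Step 4 was arbitrary. Hence $\omega$ times the monodromy operator converges in norm, uniformly for $s\in K$, to the rank-one operator
$$(\alpha,\hat\Psi)\mapsto-\tfrac{\pi^2s^2}{2}\,\mathfrak f_s(\alpha)\,(\alpha_s,0).$$
Since
$$\mathfrak f_s(\alpha_s)=\lim_{\theta\to\pi^-}(\theta-\pi)w_s(\theta)=\frac{\sin\pi s}{s(s^2-1)},$$
the trace of this operator is $\Gamma(s)$, which is bounded away from zero on $K$. So $\Gamma(s)$ is an isolated simple eigenvalue, and it persists under small perturbations. The perturbed eigenvalue is real because the monodromy operator is real. ∎

## 6. Proof of Theorem 1.3

Fix $\ell$ and set $m=\sqrt{1+\ell^2}$. We give $X$ the norm $(\|v_x\|_2^2+m^2\|v\|_2^2+\|v_t\|_2^2)^{1/2}$, for which the free flow with mass $m$ is unitary.

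### 6.1 A Single Soliton

Let $Q$ be a soliton with velocity $c$, and let $\gamma=(1-c^2)^{-1/2}$. In its rest coordinates $(t',x')$, the potential $W=\cos Q-1$ satisfies $|W|\le Ce^{-\kappa|x'|}$ for some $\kappa>0$. It is also $T$-periodic in $t'$, where we take $T=1$ for a kink. Let $M^Q$ be $S_\ell^Q(\gamma T,0)$ followed by the translation $V\mapsto V(\cdot+c\gamma T)$.

**Lemma 6.1.** *We have $r(M^Q)\ge1$. The spectrum of $M^Q$ in $\{|\mu|>1\}$ consists of isolated eigenvalues of finite multiplicity, and this set does not depend on $c$.*

The proof is in Appendix A.2. Let $\Lambda_Q=(\gamma T)^{-1}\log r(M^Q)$. For a breather, the lemma gives $\Lambda_Q=\Lambda(\omega,\ell)/\gamma$. For a kink at rest,
$$-\partial_x^2+\cos Q=(\partial_x+\tanh x)^*(\partial_x+\tanh x)\ge0.$$
Hence $\Lambda_Q=0$ for every kink and antikink.

### 6.2 Superposition

Write $S=S^U_\ell$ and $\bar\Lambda=\max\{0,\Lambda_{Q_1},\dots,\Lambda_{Q_N}\}$.

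**Lemma 6.2.** *Let $\epsilon>0$.*

*(i) $\|S(t,s)\|\le Ce^{(\bar\Lambda+\epsilon)(t-s)}$ for $t\ge s\ge0$.*

*(ii) If $\bar\Lambda>0$, there is a nonzero solution with real $C_c^\infty$ data such that $\|V(s)\|\le Ce^{-(\bar\Lambda-\epsilon)(t-s)}\|V(t)\|$ for $t\ge s\ge0$.*

*Proof.* Let $R_j=S_\ell^{Q_j}$ for $j\ge1$, and let $R_0$ be the free propagator. Fix a smooth cutoff $\zeta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
$$\zeta_j=\zeta\big((x-c_js)/\sqrt s\big)\quad(j\ge1),\qquad\zeta_0=1-\sum_{j\ge1}\zeta_j.$$

Fix $t_*>0$. By finite speed of propagation, the solution with data $\zeta_jV$ at time $s$ stays within distance $t_*$ of $\operatorname{supp}\zeta_j$ during $[s,s+t_*]$. The velocities are distinct, so (1.6) shows that on this region $\cos U-\cos Q_j\to0$ uniformly as $s\to\infty$. Here $Q_0=0$. Duhamel's formula then gives, in operator norm,
$$S(s+t_*,s)=\sum_{j=0}^NR_j(s+t_*,s)\zeta_j+o(1)\qquad(s\to\infty).\tag{6.1}$$

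By periodicity, $\|R_j(s+t_*,s)\|\le Ce^{(\bar\Lambda+\epsilon/2)t_*}$. Choosing first $t_*$ and then $s$ large, we obtain $\|S(s+t_*,s)\|\le e^{(\bar\Lambda+\epsilon)t_*}$. Iteration proves (i).

For (ii), suppose $\Lambda_{Q_j}=\bar\Lambda$. Let $\Pi_j(0)$ be the spectral projection of $M^{Q_j}$ onto its eigenvalues of largest modulus, and let $\Pi_j(t)=R_j(t,0)\Pi_j(0)R_j(0,t)$. For all other $j$, including $j=0$, set $\Pi_j=0$. By Lemma 6.1 these projections are real and of finite rank, and there is $\eta\in(0,\bar\Lambda)$ such that, for $t\ge s$,
$$\|R_j(t,s)(I-\Pi_j(s))\|\le Ce^{\eta(t-s)},\qquad\|R_j(t,s)\Pi_j(s)V\|\ge C^{-1}e^{(\bar\Lambda-\epsilon/2)(t-s)}\|\Pi_j(s)V\|.$$
We may assume $\epsilon<\bar\Lambda-\eta$.

After translation by $c_jt$, the family $\Pi_j(t)$ is periodic and has finite rank. It is built from vectors and functionals that depend continuously on $t$, and so range over compact sets. Consequently
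$$\big\|\Pi_j(t)\big(1-\zeta((x-c_jt)/\rho)\big)\big\|\to0\qquad\text{as }\rho\to\infty,\text{ uniformly in }t.$$
Let $V=V(s)$ and $\tilde V=S(s+t_*,s)V$. Combining this localization with (6.1) and finite speed of propagation, we find
$$\Pi_j(s+t_*)\tilde V=R_j(s+t_*,s)\Pi_j(s)V+o(1)\|V\|,$$
$$\tilde V-\sum_j\Pi_j(s+t_*)\tilde V=\sum_{j=0}^NR_j(s+t_*,s)(I-\Pi_j(s))\zeta_jV+o(1)\|V\|.$$

Put $\alpha(s)=\sum_j\|\Pi_j(s)V(s)\|$, and suppose $\|V(s)\|<2\alpha(s)$. If first $t_*$ and then $s_0$ are chosen large, these identities give, for $s\ge s_0$,
$$\alpha(s+t_*)\ge e^{(\bar\Lambda-\epsilon)t_*}\alpha(s),\qquad\|V(s+t_*)\|\le\alpha(s+t_*)+Ce^{\eta t_*}\alpha(s)<2\alpha(s+t_*).$$
So the condition $\|V\|<2\alpha$ propagates, and $\alpha$ is comparable to $\|V\|$ at the times $s_0+nt_*$.

At time $s_0$ this condition defines an open set of real data. The set is nonempty, since it contains the nonzero real vectors in the range of any $\Pi_j(s_0)$. Its preimage under $S(s_0,0)$ therefore contains $C_c^\infty$ data. The propagator and its inverse are uniformly bounded over time intervals of bounded length, so (ii) follows. ∎

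Data supported far away evolve almost freely on any fixed time interval, so $\|S(t,0)\|\ge1$. With Lemma 6.2, this proves $\Lambda_U(\ell)=\bar\Lambda$. Part (a) now follows from Section 6.1 and Theorem 1.1.

### 6.3 Nonlinear Instability

The nonlinearity is globally Lipschitz. The equation for $w=u-U$ is therefore globally well posed in $H^1\times L^2$ and has finite speed of propagation.

*Proof of (b).* Let $\ell_n=2\pi n/L$. The energy inequality gives
$$\|S_\ell^U(t,s)\|\le e^{2(t-s)/m}.$$
Hence $\Lambda_*=\max_{n\ge0}\Lambda_U(\ell_n)>0$ is attained. It is attained at some $n\ge1$, since $\Lambda_U(0)=0$.

Apply the last bound to the large modes, and Lemma 6.2(i) to the finitely many others. This shows that the linearized propagator on the cylinder is bounded by $Ce^{5\Lambda_*(t-s)/4}$ in the energy norm $\|\cdot\|$.

Let $v$ be given by Lemma 6.2(ii), with $\ell=\ell_n$ and $\epsilon=\Lambda_*/4$. Put $\varphi=v\cos\ell_ny$, let $\Phi=(\varphi,\varphi_t)$, and set $\mathcal N(t)=\|\Phi(t)\|$ and $\Phi_0=\Phi(0)$. We have
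$$|\sin(U+w)-\sin U-w\cos U|\le w^2/2,$$
and $H^1\subset L^4$ on the cylinder. As long as $\|(w,w_t)\|\le2\delta\mathcal N$, Duhamel's formula therefore gives
$$\|(w,w_t)(t)-\delta\Phi(t)\|\le C\delta^2\int_0^te^{5\Lambda_*(t-s)/4}\mathcal N(s)^2\,ds\le C_1\delta^2\mathcal N(t)^2.$$

Fix $\varepsilon_1<1/C_1$, and let $t_\delta$ be the first time at which $\delta\mathcal N=\varepsilon_1$. Then $t_\delta\le C|\log\delta|$, and $t_\delta\to\infty$ as $\delta\to0$. By continuity, the estimate above holds on $[0,t_\delta]$, where its right side is at most $C_1\varepsilon_1^2$.

Choose $t_0$ so that $\mathcal N(t-t_0)\le\mathcal N(t)/2$ for all $t\ge t_0$. Duhamel's formula relative to the free flow gives
$$\mathcal N(t_\delta)\le\tfrac12\mathcal N(t_\delta)+2t_0\max_{[t_\delta-t_0,t_\delta]}\|\varphi\|_{L^2}.$$
At some $t\le t_\delta$ we thus have
$$\|\partial_yu(t)\|_{L^2}\ge\frac{\ell_n\varepsilon_1}{4t_0}-C_1\varepsilon_1^2=:\varepsilon_0.$$
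This is positive if $\varepsilon_1$ is small enough. ∎

*Proof of (c).* Choose $L$ as in (b). Let $\zeta\in C_c^\infty(\mathbb R^{d-1})$ equal $1$ on the unit ball. Use the perturbation
$$\delta\,\Phi_0(x,y_1)\,\zeta(y/\rho_\delta),\qquad\rho_\delta=t_\delta+L+d.$$
Its norm in any Sobolev space is $O(\delta|\log\delta|^{(d-1)/2})$. By finite speed of propagation, up to time $t_\delta$ the solution agrees with the periodic solution from (b) on $\mathbb R\times[0,L]\times[0,1]^{d-2}$. The conclusion follows. ∎

## 7. Comments on Remaining Questions

Theorem 1.1 does not locate the end of the primary band at a fixed frequency. Theorem 1.2 does not decide whether stable gaps separate consecutive windows, since $\Gamma$ vanishes at $s=2,3,\dots$. Theorem 1.3 excludes bound states of solitons with equal velocities, such as wobbling kinks. Its conclusion for solutions without breathers is the absence of exponential growth, and we make no claim about their nonlinear stability.

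## Appendix A. Two Auxiliary Lemmas

### A.1 Proof of Lemma 4.1

Let $F=f^2$, $G=g^2$ and $\Box=\partial_t^2-\partial_x^2$. Then $W=\cos B-1=-8FG/\tau^2$, and
$$F_x^2=4\beta^2F(F-\omega^2),\qquad F_{xx}=4\beta^2F-2\beta^2\omega^2,$$
$$G_t^2=4\omega^2G(\beta^2-G),\qquad G_{tt}=2\beta^2\omega^2-4\omega^2G.$$
These identities give $\tau\Box\tau-\tau_t^2+\tau_x^2=-4FG$, that is, $W=2\Box h$.

Using $\psi_{tt}=\psi_{xx}-\psi$, we compute
$$\begin{aligned}(\Box+1+W)v={}&(W-2\Box h)\psi_{xx}-(Wh_x+\Box h_x+2q_x)\psi_x\\&-(Wh_t+\Box h_t-2q_t)\psi_t+(Wq+\Box q+2h_{tt})\psi.\end{aligned}$$
The first coefficient vanishes. The second and third vanish because
$$Wh_x+\tfrac12W_x=\frac{(\tau^2W)_x}{2\tau^2}=-\frac{4F_xG}{\tau^2}=-2q_x,\qquad Wh_t+\tfrac12W_t=-\frac{4FG_t}{\tau^2}=2q_t.$$
For the last coefficient,
$$\tfrac12\tau^3(\Box q+2h_{tt})=\tau G(G_{tt}-F_{xx})+(F-G)G_t^2+2GF_x^2=4FG(\beta^2\tau-2G)=-\tfrac12\tau^3Wq.\qquad∎$$

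### A.2 Proof of Lemma 6.1

The map $V\mapsto(0,W(t)v)$ is compact on $X$. By Duhamel's formula, $M^Q$ is a compact perturbation of a unitary operator. This gives $r(M^Q)\ge1$, and the analytic Fredholm theorem gives discreteness outside the closed unit disk.

Let $|\mu|=e^{aT}$ with $a>0$. The retarded fundamental solution of $\Box+m^2$ is
$$\mathcal G=\tfrac12J_0\big(m\sqrt{t^2-x^2}\big)\mathbf 1_{t>|x|},$$
where $J_0$ is the Bessel function. It is Lorentz invariant and bounded by $\frac12$. We claim that $\mu$ is an eigenvalue of $M^Q$ if and only if there is a continuous $v\ne0$ with
$$v(t'+T,x')=\mu v(t',x'),\qquad|v|\le Ce^{a(t'-|x'|)},\qquad v=-\mathcal G*(Wv).\tag{A.1}$$
Written in rest coordinates, these conditions do not involve $c$, so the claim implies the lemma. Translating the origin, we may assume $t=\gamma(t'+cx')$.

An eigenvector generates a solution that satisfies the first condition in (A.1), with $\|V(t)\|\le Ce^{at/\gamma}$ for all $t\in\mathbb R$. Duhamel's formula from $t=-\infty$ gives the third condition. Sobolev embedding gives
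$$|v|\le Ce^{at'+b|x'|}\qquad\text{with }b=a|c|<a.$$
Whenever such a bound holds with $-a\le b<a$, the integral equation improves it to
$$|v|\le Ce^{at'}\int_{\mathbb R}e^{-a|x'-z|+(b-\kappa)|z|}\,dz\le Ce^{at'+\max(b-\kappa/2,\,-a)|x'|}.$$
After finitely many steps we reach $b=-a$, which is the second condition.

Conversely, assume (A.1). Since $t'-|x'|\le t/\gamma-(1-|c|)|x'|$, we have $\|Wv(t)\|_2\le Ce^{at/\gamma}$. The integral equation is then Duhamel's formula for a solution in $C(\mathbb R;X)$. By the first condition, its Cauchy data at $t=0$ form an eigenvector of $M^Q$ with eigenvalue $\mu$. ∎
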